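# Sharp bounds and semicontinuity for the Samuel slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Samuel slope of a singular reduced excellent local ring is known to be a finite rational number. We bound it sharply in terms of the multiplicity, the first Hilbert coefficient and the first normal Hilbert coefficient. We show that a flat local extension with geometrically regular closed fibre raises the slope by at most $1/p$, where $p$ is the residue characteristic, and we give conditions under which the slope is unchanged. Finally, we prove that after a correction of at most $1/p$ the slope is upper semicontinuous on the multiplicity strata of a locally equidimensional excellent scheme. The constant $1/p$ is optimal. No ring is assumed to contain a field.

## 1. Introduction

All rings and schemes are Noetherian. Let $(B,\mathfrak m,k)$ be a local ring of dimension $d$, embedding dimension $d+t$ and multiplicity $e(B)$. Its *asymptotic Samuel function* is
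$$\bar\nu_B(f)=\lim_{n\to\infty}\tfrac1n\sup\{j: f^n\in\mathfrak m^j\}.$$
Its *Samuel slope*, introduced in [BBE1], is
$$\operatorname{sl}(B)=\sup\ \min\{\bar\nu_B(x_{d+1}),\dots,\bar\nu_B(x_{d+t})\},$$
where the supremum runs over minimal generating sets $x_1,\dots,x_{d+t}$ of $\mathfrak m$. If $B$ is regular, the slope is $\infty$.

### Known results

Bravo, Encinas and Guillán-Rial [BEG] proved the following for excellent equidimensional rings containing a field.

* The slope of a reduced singular local ring is rational, and in particular finite (Theorem 4.5).
* The slope is invariant under local étale extensions (Theorem 5.5).
* For a prime $\mathfrak p$, one has $\operatorname{sl}(B_{\mathfrak p})\le \operatorname{sl}(B_{\mathfrak m})$ for *general* maximal ideals $\mathfrak m\supset\mathfrak p$ (Theorem 6.2). The proof applies when the two multiplicities agree and $(B/\mathfrak p)_{\mathfrak m}$ is regular.
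* The function $\bar\nu$ does not decrease under equimultiple specialization (Theorem 3.1).

The best finiteness result known to me is due to Benito, Bravo and Encinas [BBE2]. They extend the first statement to all reduced singular excellent local rings. They also identify the slope with the resolution invariant H-ord for equidimensional varieties over perfect fields, and with Hironaka's $\delta$ for hypersurfaces of slope greater than $1$. Neither finiteness theorem gives a bound.

### New results

For a reduced excellent local ring $(A,\mathfrak m)$ of dimension $d\ge1$, define $e,e_1,\bar e_1$ by the following expansions for $n\gg0$:
$$\ell(A/\mathfrak m^{n})=e\tbinom{n+d-1}{d}-e_1\tbinom{n+d-2}{d-1}+\cdots,\qquad 
\ell(A/\overline{\mathfrak m^{n}})=e\tbinom{n+d-1}{d}-\bar e_1\tbinom{n+d-2}{d-1}+\cdots .$$

**Theorem A.** *Let $B$ be any local ring and let $A=(\widehat B)_{\rm red}$. Then $\operatorname{sl}(B)=\operatorname{sl}(A)$. Suppose that $A$ is not regular.*

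1. *The slope is a rational number with denominator at most $\max_P e(A/P)$, where $P$ runs over the minimal primes of $A$.*
2. *If $A$ is equidimensional, with coefficients $e,e_1,\bar e_1$, then*
$$\boxed{\ \operatorname{sl}(B)\ \le\ 1+\frac{\bar e_1-e_1+(e-1)/2}{\max\{e_1,\ e-1\}}\ }$$

*Both bounds are attained for every $d\geq1$ and $e\ge2$, by rings of arbitrarily large slope.*

For Cohen–Macaulay $A$ one has $e_1\geq e-1$, and the bound reads $\operatorname{sl}(B)\le(2\bar e_1+e-1)/(2e_1)$. Remark 4.3 treats non-equidimensional rings. The main point is (2). Rationality alone also follows from [BBE2], and in equal characteristic the denominator bound follows from Hickel's formula [BEG, Theorem 2.4].

Call $B$ *exceptional* if all three of the following hold: $k$ is imperfect, its characteristic $p$ divides $e(B)$, and $\operatorname{sl}(B)\in\mathbb Z$.

**Theorem B.** *Let $(B,\mathfrak m,k)\to(B',\mathfrak m',k')$ be a flat local homomorphism whose closed fibre is geometrically regular over $k$. If $\operatorname{sl}(B')\neq\operatorname{sl}(B)$, then $B$ is exceptional, $k'/k$ is not separable, and*
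$$\operatorname{sl}(B)<\operatorname{sl}(B')\le \operatorname{sl}(B)+1/p .$$

In particular, étale invariance holds for all local rings.

A *polynomial extension* of $B$ is a ring $B[X_1,\dots,X_n]_{\mathfrak M}$, where $n\ge0$ and $\mathfrak M$ is a prime over $\mathfrak m$. Define the *stable slope* $\operatorname{sl}^*(B)$ as the supremum of the slopes of all polynomial extensions. By Theorem B, $\operatorname{sl}^*(B)=\operatorname{sl}(B)$ unless $B$ is exceptional, and in that case the difference is at most $1/p$.

**Theorem C.** *Let $X$ be an excellent scheme whose local rings are equidimensional, and let $f\in\Gamma(X,\mathcal O_X)$. The functions*
$$x\mapsto \operatorname{sl}^*(\mathcal O_{X,x}),\qquad x\mapsto\bar\nu_{\mathcal O_{X,x}}(f)$$
*take finitely many values and are upper semicontinuous on each stratum $X_m=\{x:e(\mathcal O_{X,x})=m\}$.*

Hence the Samuel slope itself is upper semicontinuous on the non-exceptional points of $X_m$. These include all closed points if $X$ is of finite type over $\mathbb Z$ or over a perfect field. Taking $X=\operatorname{Spec}B$ removes both the field and the genericity hypothesis from [BEG, Theorem 6.2]:

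**Corollary D.** *Let $B$ be an excellent equidimensional local ring and $\mathfrak p$ any prime with $e(B_{\mathfrak p})=e(B)$. Then $\operatorname{sl}(B_{\mathfrak p})\le\operatorname{sl}(B)$ if $B$ is not exceptional, and $\operatorname{sl}(B_{\mathfrak p})\le\operatorname{sl}(B)+1/p$ if it is.*

The constant $1/p$ is attained in both Theorem B and Corollary D (Example 7.2).

A prototype for Theorem B is Cossart and Piltant's analysis of regular base change for certain hypersurfaces of degree $p$ [CP]. The reduction to a regular centre in Section 6 is in the spirit of Bennett [Be].

## 2. Preliminaries

### Quoted results

**(F1)** One has $\bar\nu_B(f)\ge a/b$ if and only if $f^b\in\overline{\mathfrak m^a}$. Also $\bar\nu_B=\min_P\bar\nu_{B/P}$, over the minimal primes $P$. For a domain that is not a field, $\bar\nu_B=\min_v v/v(\mathfrak m)$, over the finitely many Rees valuations of $\mathfrak m$. Thus the finite values of $\bar\nu_B$ lie in $\frac1N\mathbb Z$ for some $N$, and only nilpotents have value $\infty$ [HS, §§1.1, 6.9, 10.1–10.2].

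**(F2)** (Rees.) In an excellent equidimensional local ring, an $\mathfrak m$-primary ideal $I$ is a reduction of $\mathfrak m$ if and only if $e(I)=e(\mathfrak m)$ [HS, Theorem 11.3.1].

**(F3)** Let $B$ be excellent and equidimensional with infinite residue field. Suppose that $B/\mathfrak p$ is regular and $e(B_{\mathfrak p})=e(B)$. Then $\mathfrak p$ has a reduction generated by $\operatorname{ht}\mathfrak p$ elements (Hironaka–Schickhoff, [Li, p. 121]). Consequently every $\overline{\mathfrak p^n}$, $n\geq1$, is $\mathfrak p$-primary (Ratliff, [HS, Theorem 5.4.1]).

**(F4)** Let $(E',\mathfrak n')$ be the local ring of a point on the exceptional fibre of the blow-up of the closed point of $(E,\mathfrak n)$. If the residue fields agree, then $\ell(E'/\mathfrak n'^n)\le\ell(E/\mathfrak n^n)$ for all $n$ [Be, Si].

**(F5)** For a prime $\mathfrak p$ of an excellent ring $R$, the function $\mathfrak q\mapsto e(R_{\mathfrak q})$ is constant on a nonempty open subset of $V(\mathfrak p)$ [Be], [CJS, Theorem 2.33].

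**(F6)** Every parameter ideal $J$ of a local ring of positive dimension has $e_1(J)\le0$ [MSV, §3].

### The slope in the graded ring

Write $\bar\nu=\bar\nu_B$. For real $r$, put $\mathfrak m^{\ge r}=\{f:\bar\nu(f)\ge r\}$ and $\mathfrak m^{>r}=\{f:\bar\nu(f)>r\}$. Set
$$G=G(B)=\bigoplus_{r\ge0}\mathfrak m^{\ge r}/\mathfrak m^{>r}.$$
The class of $f\in\mathfrak m^{\ge r}$ in $G_r$ is written $\operatorname{in}_rf$. Since $\bar\nu(f^n)=n\bar\nu(f)$, the $k$-algebra $G$ is reduced. By the definition of $\bar\nu$, the kernel of $\operatorname{gr}_{\mathfrak m}B\to G$ is the nilradical.

The values of $\bar\nu$ are discrete, so a finite slope is attained. For real $r\ge1$ we have
$$\operatorname{sl}(B)\ge r\iff \mathfrak m=(x_1,\dots,x_d)+\mathfrak m^{\ge r}\ \text{ for some }x_1,\dots,x_d. \tag{2.1}$$
Indeed, both sides say that the image of $\mathfrak m^{\ge r}$ in $\mathfrak m/\mathfrak m^2$ has dimension at least $t$. In particular, $\operatorname{sl}(B)=1$ if and only if $\dim_kG_1>d$.

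A *parameter reduction* is a sequence $y=(y_1,\dots,y_d)$ generating a reduction of $\mathfrak m$. One exists if $k$ is infinite. One also exists if $\operatorname{sl}(B)>1$, by (2.1), because elements of $\mathfrak m^{>1}$ have nilpotent degree-one classes in $\operatorname{gr}_{\mathfrak m}B$.

A parameter reduction gives a Noether normalization of $\operatorname{gr}_{\mathfrak m}B$. Hence the elements $Y_i=\operatorname{in}_1y_i$ generate a polynomial subring $k[Y]\subset G$.

**Lemma 2.1.** *Let $y$ be a parameter reduction and let $r\ge1$ be real. The following are equivalent:*

1. $\operatorname{sl}(B)\ge r$;
2. $\mathfrak m=(y)+\mathfrak m^{\ge r}$;
3. $G_a=k[Y]_a$ *for all* $a<r$.

*Thus the slope is the first degree in which $G$ differs from $k[Y]$.*

*Proof.* All three statements hold for $r=1$, so let $r>1$.

(1)⇒(2). The space $\mathfrak m/(\mathfrak m^2+\mathfrak m^{\ge r})$ has dimension at most $d$. It maps onto $G_1$, where the $Y_i$ are linearly independent. So the $y_i$ span it, and Nakayama's lemma applies. The converse is (2.1).

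(2)⇒(3). Let $\bar\nu(f)=a<r$. Take the largest $n\geq0$ with $f\in(y)^n+\mathfrak m^{\ge r}$; necessarily $n\le a$. Write $f\equiv F(y)$ modulo $\mathfrak m^{\ge r}$, where $F$ is a form of degree $n$ over $B$. By (2) and the maximality of $n$, its reduction $\bar F\in k[Y]$ is nonzero. Hence $a=n$ and $\operatorname{in}_af=\bar F$.

(3)⇒(2). If $f\in\mathfrak m$ and $\bar\nu(f)<r$, then subtracting a suitable element of $(y)$ raises its value. By discreteness, finitely many such steps reach $\mathfrak m^{\ge r}$. ∎

For every local ring it follows that
$$\bar\nu(f)\in\mathbb Q\setminus\mathbb Z\ \Longrightarrow\ \operatorname{sl}(B)\le\bar\nu(f). \tag{2.2}$$
This is trivial if the slope is $1$, and follows from the lemma otherwise.

## 3. Flat extensions with regular fibre

Let $(B,\mathfrak m,k)\to(B',\mathfrak m',k')$ be flat and local, with $B'/\mathfrak mB'$ regular. Let $u=(u_1,\dots,u_c)$ lift a regular system of parameters of this fibre. Then $\mathfrak m'=\mathfrak mB'+(u)$ and $\dim B'=d+c$. If $y$ is a parameter reduction of $B$, then $(y,u)$ is one of $B'$. There is a graded homomorphism
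$$\psi:(G(B)\otimes_kk')[U_1,\dots,U_c]\to G(B'),\qquad U_i\mapsto\operatorname{in}_1u_i .$$

**Lemma 3.1.**

1. *Every homogeneous element of $\ker\psi$ is nilpotent.*
2. *One has $\bar\nu_{B'}|_B=\bar\nu_B$ and $e(B')=e(B)$.*
3. *One has $\operatorname{sl}(B)\le\operatorname{sl}(B')$, with equality if $\operatorname{sl}(B)\notin\mathbb Z$ or $k'/k$ is separable.*

*Proof.* (1) The ring $B''=B'/(u)$ is flat over $B$, and $u$ is a regular sequence on $B'/IB'$ for every proper ideal $I\subset B$ [Ma, Corollary to Theorem 22.5]. In particular,
$$G_a\otimes_kk'=\mathfrak m^{\ge a}B''/\mathfrak m^{>a}B''.$$
A homogeneous element $\xi$ of degree $r$ is therefore represented by a polynomial $\Xi=\sum b_\alpha U^\alpha$ with $b_\alpha\in\mathfrak m^{\ge r-|\alpha|}B'$. We have $\psi(\xi)=\operatorname{in}_r\Xi(u)$.

We claim that if $\Xi(u)\in\mathfrak m'^n$ for an integer $n>r$, then $\xi=0$. Since $\mathfrak m'^n=\sum_{|\alpha|\le n}\mathfrak m^{n-|\alpha|}u^\alpha B'$, we may change the representative so that $\Xi(u)=0$. Fix an integer $j$ with $0\le j\le r$, and put $I=\mathfrak m^{>r-j}$. For $|\alpha|<j$ we have $b_\alpha\in IB'$. Hence
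$$\sum_{|\alpha|=j}b_\alpha u^\alpha\in(u)^{j+1}+IB'.$$
Regular sequences are quasi-regular, so $b_\alpha\in(u)+IB'$ for $|\alpha|=j$. The corresponding coefficients of $\xi$ therefore vanish, which proves the claim.

If $\psi(\xi)=0$, then $\Xi(u)^l\in\mathfrak m'^n$ for some $l$ and some $n>lr$. The claim, applied to $\Xi^l$, gives $\xi^l=0$.

(2) Since $G$ is reduced, (1) shows that $G\to G(B')$ is injective. This is the first assertion. The argument of the claim, applied to the $\mathfrak m$-adic filtration, gives the standard isomorphism $\operatorname{gr}_{\mathfrak m'}B'\cong(\operatorname{gr}_{\mathfrak m}B\otimes_kk')[U]$. So the multiplicities agree.

(3) The inequality follows from (2.1). Suppose that $s=\operatorname{sl}(B)$ is finite. It is a value of $\bar\nu_B$, so if $s\notin\mathbb Z$, equality follows from (2) and (2.2).

If $k'/k$ is separable, the source of $\psi$ is reduced, so $\psi$ is injective. For $s=1$ this gives $\dim_{k'}G(B')_1>d+c$. For $s>1$, an element of $G_s\setminus k[Y]$ has image outside $k'[Y,U]$, and Lemma 2.1 applies. In both cases $\operatorname{sl}(B')=s$. ∎

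In particular, passing to $B(X)=B[X]_{\mathfrak mB[X]}$ makes the residue field infinite without changing $\bar\nu$ or the slope. It also preserves $e,e_1,\bar e_1$ [HS, Lemma 8.4.2], and the properties of being excellent, reduced, equidimensional or a domain.

## 4. Proof of Theorem A

### Reduction to dimension one

Let $(A,\mathfrak m,k)$ be reduced, excellent and equidimensional of dimension $d\ge1$, with $k$ infinite. Let $J=(y_1,\dots,y_d)$ be a parameter reduction. The element $y_1$ is a nonzerodivisor, and the closed fibre of the blow-up of $J$ is $\mathbb P^{d-1}_k$. Let
$$D=A[J/y_1]_{\mathfrak mA[J/y_1]}$$
be the local ring of the blow-up at the generic point of this fibre.

The ring $D$ is reduced, excellent and one-dimensional. Its maximal ideal is $\mathfrak mD$ and its total ring of fractions is $K=D[1/y_1]$. Its residue field is $\kappa=k(T_2,\dots,T_d)$, where $T_i$ is the class of $y_i/y_1$.

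Let $v_1,\dots,v_g$ be the normalized discrete valuations at the maximal ideals of the normalization $\overline D$. Let $\rho_i$ be their residue degrees over $\kappa$. Put
$$a_i=v_i(y_1)=v_i(\mathfrak m),\qquad \omega=\min_i v_i/a_i,\qquad 
\delta=\ell_D(\overline D/D),\qquad c=\ell_D(D[\mathfrak m/y_1]/D).$$

**Lemma 4.1.** *One has*
$$e=\ell(D/y_1D)=\sum_ia_i\rho_i,\qquad \delta-c=\bar e_1-e_1,\qquad c\ge\max\{e_1,e-1\}.$$
*Moreover $\omega\ge\bar\nu_A$ on $A$, with equality if $A$ is a domain.*

*Proof.* Let $M$ be a finite graded module over $\bigoplus J^n$ whose components have finite length. The fibre cone of $J$ is a polynomial ring. So, by the associativity formula, the coefficient of $n^{d-1}/(d-1)!$ in the Hilbert polynomial of $M$ is the length over $D$ of the corresponding stalk of $\widetilde M$.

Apply this to the modules with components $J^n/J^{n+1}$, $\mathfrak m^n/J^n$ and $\overline{\mathfrak m^n}/\mathfrak m^n$. The last is finite because $A$ is analytically unramified [HS, §9.2]. The stalks are $D/y_1D$, $D[\mathfrak m/y_1]/D$ and $\overline D/D[\mathfrak m/y_1]$. We obtain
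$$e=\ell(D/y_1D),\qquad e_1-e_1(J)=c,\qquad \bar e_1-e_1=\delta-c .$$
Since $\overline D/D$ has finite length, $\ell(D/y_1D)=\ell_D(\overline D/y_1\overline D)=\sum a_i\rho_i$. By (F6), $c\ge e_1$. Also $c\ge\ell(\mathfrak mD/y_1D)=e-1$.

The inequality $\omega\ge\bar\nu_A$ is clear. If $A$ is a domain, the Rees valuations of $\mathfrak m$ come from the exceptional prime divisors of the normalized blow-up of $J$. By the dimension formula, these divisors dominate $\mathbb P^{d-1}_k$. So their valuations are the $v_i$, and (F1) gives equality. ∎

### The main inequality

We adjoin a root of $y_1$, so that a fractional slope counts point blow-ups. We then compare the successive changes in length.

**Proposition 4.2.** *If $s\ge1$ is rational and $s\le\operatorname{sl}(A)$, then $sc\le\delta+(e-1)/2$.*

*Proof.* By Lemma 2.1, $\mathfrak mD=(y_1,z_1,\dots,z_t)$ with $\omega(z_i)\ge s$. Choose a common multiple $N$ of the $a_i$ such that $M=Ns$ is an integer. Inside $K[w]/(w^N-y_1)=\bigoplus_{j=0}^{N-1}Kw^j$, define
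$$E_j=D[w,\ z_1/w^j,\dots,z_t/w^j]\qquad(0\le j\le M).$$
These rings form an increasing chain, starting with $E_0=\bigoplus_{j=0}^{N-1}Dw^j$.

*Step 1: an upper bound for $\ell_D(E_M/E_0)$.* For $j\in\mathbb Z$, put $L_j=\{x\in K:\omega(x)\ge-j/N\}$. Then $L_iL_j\subset L_{i+j}$ and $L_{j+N}w^{j+N}=L_jw^j$. Hence
$$\Lambda=\sum_{j\in\mathbb Z}L_jw^j=\bigoplus_{j=0}^{N-1}L_jw^j$$
is a ring, finite over $D$, which contains $E_M$. We have $\ell_D(L_j/D)=\delta+\sum_i\rho_i\lfloor ja_i/N\rfloor$ for $0\le j<N$. Since $a_i$ divides $N$,
$$\sum_{j=0}^{N-1}\lfloor ja_i/N\rfloor=N(a_i-1)/2.$$
Therefore
$$\ell_D(E_M/E_0)\le\ell_D(\Lambda/E_0)=N\delta+\frac N2\sum_i\rho_i(a_i-1)\le N\Bigl(\delta+\frac{e-1}2\Bigr). \tag{4.1}$$

*Step 2: the numbers $c_j=\ell_D(E_{j+1}/E_j)$, for $0\le j<M$, are nondecreasing.* For $j<M$ we have $z_i/w^j\in w\Lambda$, and $w$ lies in every maximal ideal of $\Lambda$. Since $\Lambda$ is finite over $E_j$, it follows that $E_j$ is local. Its maximal ideal is $\mathfrak n_j=(w,z_1/w^j,\dots,z_t/w^j)$ and its residue field is $\kappa$.

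The ring $E_{j+1}=E_j[\mathfrak n_j/w]$ is a chart of the blow-up of $\mathfrak n_j$. It is finite over $E_j$, so $\mathfrak n_j^n=w^nE_{j+1}$ for $n\gg0$.

For every $j\leq M$, the module $E_j/E_0$ has finite length and $w$ is a nonzerodivisor. Hence
$$N\,\ell_D(E_j/wE_j)=\ell_D(E_j/y_1E_j)=\ell_D(E_0/y_1E_0)=Ne .$$
For $j<M$ and $n\gg0$ this gives
$$\ell(E_j/\mathfrak n_j^n)=\ell_D(E_{j+1}/w^nE_{j+1})-c_j=ne-c_j .$$
By (F4), $c_0\le c_1\le\dots\le c_{M-1}$.

*Step 3: conclusion.* We have $E_N=\bigoplus_{j=0}^{N-1}D[\mathfrak m/y_1]w^j$. So the mean of $c_0,\dots,c_{N-1}$ is $c$. Since $M\ge N$, Step 2 gives
$$\ell_D(E_M/E_0)=c_0+\dots+c_{M-1}\ge Mc=Nsc .$$
Comparing with (4.1) proves the proposition. ∎

### Proof of Theorem A

The map $B\to A=(\widehat B)_{\rm red}$ preserves dimension and $\bar\nu$. It induces isomorphisms $B/\mathfrak m^{\ge r}\cong A/\mathfrak m_A^{\ge r}$. By (2.1), $\operatorname{sl}(B)=\operatorname{sl}(A)=:s$.

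Suppose that $A$ is not regular. Since $A$ is complete and $\bigcap_r\mathfrak m_A^{\ge r}=0$, Chevalley's lemma gives $\mathfrak m_A^{\ge r}\subset\mathfrak m_A^2$ for large $r$. So $s$ is finite by (2.1), and it is a value of $\bar\nu_A$.

Apply Lemma 4.1 to the domains $(A/P)(X)$. Together with (F1), it shows:
$$\text{every finite value of $\bar\nu_A$ has denominator at most }\max_Pe(A/P). \tag{4.2}$$
This proves (1).

For (2), note that $e\ge2$ by Nagata's multiplicity-one criterion, since $A$ is complete, reduced, equidimensional and singular. Replace $A$ by $A(X)$. Proposition 4.2 and Lemma 4.1 give
$$(s-1)\max\{e_1,e-1\}\le(s-1)c\le\delta-c+\frac{e-1}2=\bar e_1-e_1+\frac{e-1}2 .$$
Sharpness is Example 7.1. ∎

**Remark 4.3.** Suppose that $A$ is not equidimensional. Let $I$ be the intersection of its minimal primes of dimension $d$. By (2.1), $s\le\operatorname{sl}(A/I)$. So if $A/I$ is singular, its coefficients bound $s$ as in Theorem A(2).

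If $A/I$ is regular, then $s=\min_{f\in I}\bar\nu_A(f)$. The inequality $\ge$ follows from (2.1). For the converse we may assume $s>1$, and write $\mathfrak m_A=(y)+\mathfrak m_A^{\ge s}$ with $y$ a parameter reduction. Then $y$ maps to a regular system of parameters of $A/I$. By Lemma 2.1, $G(A)\to G(A/I)$ is injective in degrees less than $s$. Hence $I\subset\mathfrak m_A^{\ge s}$.

## 5. Proof of Theorem B

Put $s=\operatorname{sl}(B)$ and $s'=\operatorname{sl}(B')$, and assume $s\ne s'$. By Lemma 3.1, $s<s'$, $s\in\mathbb Z$, and $k'/k$ is not separable. So $k$ is imperfect, of characteristic $p$, and in particular infinite. Also $d\ge1$, since $s$ is finite. We use the notation of Section 3.

*Step 1: an inseparable equation.* Choose a parameter reduction $y$ of $B$. By Lemma 2.1 there is $z\in\mathfrak m^{\ge s}$ with $Z=\operatorname{in}_sz\notin k[Y]$. Since $s'>s$, the same lemma gives a form $Q\in k'[Y,U]$ of degree $s$ with $\psi(Z-Q)=0$.

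By Lemma 3.1, $Z^q=Q^q$ for some power $q$ of $p$. Take $q$ minimal. Inside $(G\otimes_kk')[U]$ we have $G\cap k'[Y,U]=k[Y]$. Thus $q>1$ and
$$Q=\sum_{|\alpha|=s}c_\alpha Y^\alpha,\qquad c_\alpha\in k',\quad c_\alpha^q\in k .$$
There is an index $\beta$ with $c_\beta^q\notin k^p$. Otherwise $Q^{q/p}$ would lie in $k[Y]$, and reducedness of $G$ would give $Z^{q/p}=Q^{q/p}$.

Choose lifts $b_\alpha\in B$ of the $c_\alpha^q$, and put
$$f=z^q-\sum b_\alpha y^{q\alpha}\in B.$$
Then $\bar\nu_B(f)>qs$.

*Step 2: $p$ divides $e(B)$.* Let $P$ be a prime of $\widehat B$ with $\dim\widehat B/P=d$. Apply Lemma 4.1 to $\widehat B/P$ and $y$. In the residue field of each $v_i$, the class of $z/y_1^s$ is a $q$-th root of $\sum c_\alpha^qT^{q\alpha}$, where $T_1=1$.

This polynomial has a coefficient outside $k^p$, so it is not a $p$-th power in $\kappa$. Hence $q$ divides every $\rho_i$, and therefore divides $e(\widehat B/P)$. By the associativity formula, $q$ divides $e(B)$. So $B$ is exceptional.

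*Step 3: the upper bound.* Choose lifts $\gamma_\alpha\in B'$ of the $c_\alpha$, and put $g=\sum\gamma_\alpha y^\alpha$. Then $\bar\nu_{B'}(z-g)>s$. We will show that
$$\bar\nu_{B'}(z-g)\le s+1/q. \tag{5.1}$$
This value is then not an integer, and (2.2) gives $s'\le s+1/q\le s+1/p$.

Suppose that (5.1) fails. Expand $z^q=(g+(z-g))^q$. The intermediate binomial coefficients are divisible by $p$, and $p\in\mathfrak m$. Hence
$$z^q-g^q\in\mathfrak m'^{\,>qs+1}.$$
Similarly, $g^q-\sum\gamma_\alpha^qy^{q\alpha}\in\mathfrak m^{qs+1}B'$.

The elements $\varepsilon_\alpha=\gamma_\alpha^q-b_\alpha$ lie in $\mathfrak m'$. Write $\varepsilon_\alpha\equiv\sum_i\lambda_{\alpha i}u_i$ modulo $\mathfrak mB'$, with $\lambda_{\alpha i}\in B'$. Then
$$f-\sum_{\alpha,i}\lambda_{\alpha i}u_iy^{q\alpha}\in\mathfrak m^{qs+1}B'+\mathfrak m'^{\,>qs+1}.$$
In particular $\bar\nu_B(f)=\bar\nu_{B'}(f)\ge qs+1$. It follows that $\ker\psi$ contains an element
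$$\eta+\sum_iU_i\sum_\alpha\bar\lambda_{\alpha i}Y^{q\alpha},\qquad \eta\in G_{qs+1}\otimes_kk' .$$
By Lemma 3.1 this polynomial in $U$ is nilpotent, so its coefficients are nilpotent. Since $k'[Y]$ is a domain, all the residues $\bar\lambda_{\alpha i}$ vanish.

Thus the image of $\varepsilon_\beta$ in the fibre $F=B'/\mathfrak mB'$ lies in $\mathfrak m_F^2$. Put $a=c_\beta^q\in k\setminus k^p$. Then
$$F\otimes_kk(a^{1/p})=F[T]/(T^p-a)=F[T]\big/\bigl((T-\gamma_\beta^{q/p})^p+\varepsilon_\beta\bigr).$$
This local ring has dimension $\dim F$ and embedding dimension $\dim F+1$. That contradicts the geometric regularity of $F$. ∎

**Corollary 5.1.** *The stable slope is unchanged by polynomial extensions, and it equals the slope of some polynomial extension.*

*Proof.* Polynomial extensions are closed under composition. Any two of them, $B[X]_{\mathfrak M}$ and $B[X']_{\mathfrak M'}$, have a common polynomial extension: localize $B[X,X']$ at a prime over both $\mathfrak M$ and $\mathfrak M'$. Together with Lemma 3.1(3), this proves invariance.

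If no polynomial extension raises the slope, then $B$ attains the supremum. If $B'$ raises it, then $\operatorname{sl}(B')\notin\mathbb Z$ by Theorem B. Lemma 3.1(3) then gives $\operatorname{sl}(B')=\operatorname{sl}^*(B')=\operatorname{sl}^*(B)$. ∎

## 6. Proof of Theorem C

Localizations at primes and polynomial extensions of excellent equidimensional local rings are again excellent and equidimensional.

### Specialization

**Lemma 6.1.** *Let $B$ be an excellent equidimensional local ring. Suppose that $B/\mathfrak p$ is regular and $e(B_{\mathfrak p})=e(B)$. Then $\bar\nu_{B_{\mathfrak p}}\le\bar\nu_B$ on $B$, and $\operatorname{sl}(B_{\mathfrak p})\le\operatorname{sl}(B)$.*

*Proof.* By Lemma 3.1 we may pass to $B(X)$ and $\mathfrak pB(X)$, so that (F3) applies. If $\bar\nu_{B_{\mathfrak p}}(f)\ge a/b$, then $f^b\in\overline{\mathfrak p^a}$, because this ideal is $\mathfrak p$-primary. As $\overline{\mathfrak p^a}\subset\overline{\mathfrak m^a}$, the first assertion follows.

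Let $h=\operatorname{ht}\mathfrak p$, and let $y=(y_1,\dots,y_h)$ generate a reduction of $\mathfrak p$. Fix a real number $r$ with $1\le r\le\operatorname{sl}(B_{\mathfrak p})$. Suppose that $z\in\mathfrak p$ has $n=\bar\nu_{B_{\mathfrak p}}(z)<r$. By Lemma 2.1, $n$ is a positive integer, and the class $Q=\operatorname{in}_nz$ in $G(B_{\mathfrak p})$ lies in $k(\mathfrak p)[Y]$.

By the first paragraph, $z\in\overline{\mathfrak p^n}=\overline{(y)^n}$. So there is an equation in $B$,
$$z^l+b_1z^{l-1}+\dots+b_l=0,\qquad b_i\in(y)^{ni}.$$
Its class in degree $nl$ shows that $Q$ is integral over $(B/\mathfrak p)[Y]$. This domain is normal, so $Q\in(B/\mathfrak p)[Y]$. We can therefore raise $\bar\nu_{B_{\mathfrak p}}(z)$ by subtracting an element of $(y)B$.

After finitely many steps the value is at least $r$. By the first assertion, $\mathfrak p\subset(y)+\mathfrak m^{\ge r}$. Since $\mathfrak m/\mathfrak p$ is generated by $d-h$ elements, (2.1) gives $\operatorname{sl}(B)\ge r$. ∎

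**Proposition 6.2.** *Let $B$ be an excellent equidimensional local ring and $\mathfrak p$ any prime with $e(B_{\mathfrak p})=e(B)$. Then $\bar\nu_{B_{\mathfrak p}}\le\bar\nu_B$ on $B$, and $\operatorname{sl}^*(B_{\mathfrak p})\le\operatorname{sl}^*(B)$.*

*Proof.* Let $B'$ be a polynomial extension of $B$, and let $\mathfrak p'\subset B'$ be a prime over $\mathfrak p$. Then $B'_{\mathfrak p'}$ is a polynomial extension of $B_{\mathfrak p}$. By Lemma 3.1 and Corollary 5.1, we may replace $(B,\mathfrak p)$ by $(B',\mathfrak p')$. We do so twice.

First, choose a point $\xi\in\mathbb A^n_B$ over $\mathfrak p$ whose local ring has slope $\operatorname{sl}^*(B_{\mathfrak p})$. By properness, $\xi$ specializes in $\mathbb P^n_B$ to a point over $\mathfrak m$. The local ring at that point is a polynomial extension of $B$. So we may assume that $\operatorname{sl}(B_{\mathfrak p})=\operatorname{sl}^*(B_{\mathfrak p})$. This equality persists under further replacements.

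Second, we make $B/\mathfrak p$ regular. If it is not a field, take the normalized blow-up of its closed point, which is of finite type by excellence. Localizing at the generic point of an exceptional prime divisor gives a discrete valuation ring $V$ that dominates $B/\mathfrak p$ and is essentially of finite type over it. Thus $V=B'/\mathfrak p'$ for a pair $(B',\mathfrak p')$ as above.

Lemma 6.1 now gives both assertions. ∎

### Generic constancy

**Proposition 6.3.** *Let $R$ be an excellent ring with equidimensional local rings. Let $f\in R$ and $\mathfrak p\in\operatorname{Spec}R$. Then the functions $\mathfrak q\mapsto\bar\nu_{R_{\mathfrak q}}(f)$ and $\mathfrak q\mapsto\operatorname{sl}^*(R_{\mathfrak q})$ are constant on a nonempty open subset of $V(\mathfrak p)$.*

By Noetherian induction, a function with this property for every $\mathfrak p$ takes finitely many values and has constructible level sets.

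*Proof.* "General $\mathfrak q$" will mean all $\mathfrak q$ in some nonempty open subset of $V(\mathfrak p)$. By (F5), $e(R_{\mathfrak q})=e(R_{\mathfrak p})=:m$ for general $\mathfrak q$. By Proposition 6.2, each function is then at least as large at $\mathfrak q$ as at $\mathfrak p$. It remains to prove the reverse inequality when the value at $\mathfrak p$ is finite.

*The function $\bar\nu$.* We may assume $f\in\mathfrak p$. Put $l=m!$. If $e(R_{\mathfrak q})=m$, then the finite values of $\bar\nu_{R_{\mathfrak q}}$ lie in $\frac1l\mathbb Z$, by (4.2) and the equidimensionality of $\widehat{R_{\mathfrak q}}$. Put
$$n=l\,\bar\nu_{R_{\mathfrak p}}(f)+1,\qquad H=R[T]/(T^n-f^l).$$
For $\mathfrak q\supset\mathfrak p$, the ring $H_{\mathfrak q}$ is local with maximal ideal $(\mathfrak q,T)$ and residue field $k(\mathfrak q)$. It is free of rank $n$ over $R_{\mathfrak q}$. So it is excellent and equidimensional, and $e(\mathfrak qH_{\mathfrak q})=n\,e(R_{\mathfrak q})$. By (F2), (F1) and [HS, Proposition 1.6.1],
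$$e(H_{\mathfrak q})=n\,e(R_{\mathfrak q})\iff T\in\overline{\mathfrak qH_{\mathfrak q}}\iff f^l\in\overline{\mathfrak q^nR_{\mathfrak q}}\iff\bar\nu_{R_{\mathfrak q}}(f)\ge n/l .$$
These conditions fail at $\mathfrak p$. By (F5), applied to $\mathfrak p\subset R$ and to $(\mathfrak p,T)\subset H$, they fail for general $\mathfrak q$. So $\bar\nu_{R_{\mathfrak q}}(f)\le(n-1)/l$, as required.

*The stable slope.* We may replace $(R,\mathfrak p)$ by a polynomial ring over $R$ and a prime $\mathfrak P$ over $\mathfrak p$. Indeed, $\operatorname{sl}^*$ is unchanged by Corollary 5.1, and by Chevalley's theorem the image of a nonempty open subset of $V(\mathfrak P)$ contains one of $V(\mathfrak p)$. So assume that $k(\mathfrak p)$ is infinite and
$$\operatorname{sl}(R_{\mathfrak p})=\operatorname{sl}^*(R_{\mathfrak p})=s<\infty .$$

Suppose first that $s\notin\mathbb Z$. Choose $g\in R$ with $\bar\nu_{R_{\mathfrak p}}(g)=s$. For general $\mathfrak q$, the element $g$ has value $s$ in $R_{\mathfrak q}$, hence in all its polynomial extensions. By (2.2), $\operatorname{sl}^*(R_{\mathfrak q})\le s$.

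Now let $s\in\mathbb Z$ and $h=\operatorname{ht}\mathfrak p$. Using Lemma 2.1 and inverting an element outside $\mathfrak p$, we may assume that $R/\mathfrak p$ is regular and
$$\mathfrak p=(y_1,\dots,y_h,z_1,\dots,z_t),\qquad z_i\in\overline{(y)^s}.$$
Let $S$ be any polynomial extension of $R_{\mathfrak q}$, where $\mathfrak q\supset\mathfrak p$. Then $S/\mathfrak pS$ is regular of dimension $\dim S-h$. If $u$ lifts a regular system of parameters of $S/\mathfrak pS$, then $\mathfrak m_S=(y,u,z)$, and $(y,u)$ is a parameter reduction of $S$.

Introduce variables $C=(C_{i\alpha})$, for $1\le i\le t$ and $|\alpha|=s$. Put
$$w_i=z_i-\sum_\alpha C_{i\alpha}y^\alpha,\qquad W=\{\mathfrak Q\in V(\mathfrak pR[C]):\bar\nu_{R[C]_{\mathfrak Q}}(w_i)>s\text{ for all }i\}.$$
The set $W$ is constructible, by the part already proved. We claim that a prime $\mathfrak q\supset\mathfrak p$ lies in the image of $W$ if and only if $\operatorname{sl}^*(R_{\mathfrak q})>s$.

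If $\mathfrak Q\in W$ lies over $\mathfrak q$, take $S=R[C]_{\mathfrak Q}$. Then $\mathfrak m_S=(y,u,w)$, so $\operatorname{sl}(S)>s$ by (2.1).

Conversely, let $S$ be a polynomial extension of $R_{\mathfrak q}$ with $\operatorname{sl}(S)>s$ and residue field $k_S$. By Lemma 2.1, $\operatorname{in}_sz_i\in k_S[Y,U]$. This element is integral over $k_S[Y]$, because $z_i\in\overline{(y)^s}$. Hence it lies in $k_S[Y]$. So there are $\gamma_{i\alpha}\in S$ with
$$\bar\nu_S\Bigl(z_i-\sum_\alpha\gamma_{i\alpha}y^\alpha\Bigr)>s.$$
In $S'=S[C]_{(\mathfrak m_S,\,C-\gamma)}$ we then have $\bar\nu_{S'}(w_i)>s$ for all $i$. Let $\mathfrak Q$ be the contraction of $\mathfrak m_{S'}$ to $R[C]$. It lies over $\mathfrak q$, and $S'$ is a polynomial extension of $R[C]_{\mathfrak Q}$. By Lemma 3.1, $\mathfrak Q\in W$. This proves the claim.

The image of $W$ is constructible and does not contain $\mathfrak p$. So it misses a nonempty open subset of $V(\mathfrak p)$, and there $\operatorname{sl}^*\le s$. ∎

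### Proof of Theorem C and Corollary D

Let $\phi$ be either function in Theorem C. By Proposition 6.3 and (F5), $\phi$ takes finitely many values, and each set $\Sigma=\{x\in X_m:\phi(x)\ge r\}$ is constructible. Every point in the closure of $\Sigma$ is therefore a specialization of a point of $\Sigma$. If it lies in $X_m$, then it lies in $\Sigma$ by Proposition 6.2. So $\Sigma$ is closed in $X_m$.

Corollary D follows from $\operatorname{sl}(B_{\mathfrak p})\le\operatorname{sl}^*(B_{\mathfrak p})\le\operatorname{sl}^*(B)$ and Theorem B. ∎

**Remark 6.4.** In [BEG, Remark 3.2], the surface $x^p=y_1^py_2$ is offered as an example where $\bar\nu(x)$ is not upper semicontinuous along the $y_2$-axis. In fact $\bar\nu(x)=1$ at every point of that axis where $y_2$ is a unit. At the closed points other than the origin, the value $1+1/p$ is reached only after translating $x$. The example does show that $\operatorname{sl}$ is not upper semicontinuous. The stable slope equals $1+1/p$ along the whole axis.

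## 7. Sharpness

**Example 7.1.** Let $S$ be a complete regular local ring of any characteristic, with infinite residue field and regular parameters $y_1,\dots,y_d$. Let $n>e\ge2$ be coprime, and put
$$A=S[z]/(z^e-y_1^n).$$
This is a complete hypersurface domain of multiplicity $e$, so $e_1=\binom e2$. Since $\bar\nu(z)=n/e\notin\mathbb Z$, statements (2.1) and (2.2) give $\operatorname{sl}(A)=n/e$. Its denominator is $e$.

The ring $D$ of Section 4 is $V[z]/(z^e-y_1^n)$, where $V$ is a discrete valuation ring with uniformizer $y_1$. Thus $c=\binom e2$. Also $\delta=(e-1)(n-1)/2$, the number of gaps of the semigroup $\langle e,n\rangle$. By Lemma 4.1, $\bar e_1=\delta$. The bound in Theorem A(2) is therefore
$$\frac{(e-1)(n-1)+(e-1)}{e(e-1)}=\frac ne .$$

**Example 7.2.** Let $k=\mathbb F_p(a)$ with $a$ transcendental. Put
$$B_0=k[w,z]_{(w,z)}/(z^p-aw^p),\qquad B=B_0[x,y]_{(w,z,x,y)},\qquad \mathfrak p=(w,z,x^p-ay^p).$$
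The associated graded rings of $B_0$ and $B$ are domains, and both local rings are singular. So both have slope $1$. The rings $B$ and $B_{\mathfrak p}$ are polynomial extensions of $B_0$, so all three have multiplicity $p$.

In the two-dimensional ring $B_{\mathfrak p}$, put $\pi=(x/y)^p-a$ and $z'=z-(x/y)w$. The maximal ideal is $(w,\pi,z')$, and $z'^p=-\pi w^p$. So $\operatorname{sl}(B_{\mathfrak p})\ge1+1/p$, and Theorem B gives equality:
$$\operatorname{sl}(B_{\mathfrak p})=\operatorname{sl}(B_0)+\frac1p=\operatorname{sl}(B)+\frac1p .$$
Thus Theorem B and Corollary D are both sharp. In particular, the slope can drop under equimultiple specialization, even among local rings of a variety over $\mathbb F_p$.
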